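\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Moving-Diagonal Approach to Price Impact with Large Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the price impact model of Kramkov and Pulido has a unique price process for every bounded dividend, every risk aversion, and every demand whose variation at each fixed scale has exponential moments of all orders. Brownian and Ornstein--Uhlenbeck demands are included, and neither smallness nor a Markov structure is assumed. An explicit example shows that an exponential moment of one prescribed order does not suffice. When the variation of the demand is bounded, we also allow unbounded dividends with bounded Malliavin derivative. The proof treats the model as a family of scalar backward equations coupled along a random diagonal. It also gives existence and uniqueness of equilibria for non-Markovian time-inconsistent drift control with state-dependent preferences.
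\end{abstract}

\section{Introduction}

Let $B$ be an $n$-dimensional Brownian motion on $[0,T]$ under a probability $P$. Let $(\cF_s)$ be its augmented filtration, and write $\E_s=\E[\,\cdot\,|\cF_s]$. We study the following family of scalar backward stochastic differential equations (BSDEs), indexed by $\theta\in\R^m$:
\begin{equation}\label{sys}
\begin{cases}
dY(\theta,s)=-h\big(s,\theta,Z(\theta,s),a(s)\big)\,ds+Z(\theta,s)\cdot dB(s),\qquad Y(\theta,T)=\xi(\theta),\\[3pt]
a(s)=\argmax_{a\in A}h\big(s,\Theta(s),Z(\Theta(s),s),a\big).
\end{cases}
\end{equation}
Here $h(s,\theta,z,a)=f(s,\theta,a)+z\cdot b(s,a)$, the data may be random, and $\Theta$ is a given adapted process. The equations interact only through $Z(\Theta(s),s)$, so we call $\Theta$ the \emph{diagonal}.

For $\Theta(s)=s$, system \eqref{sys} is a backward stochastic Volterra integral equation (BSVIE) that depends on $Z(s,s)$. Our setting differs in two respects. The diagonal is random and typically has infinite variation, and the generator may be quadratic. Two problems lead to this setting.
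\begin{enumerate}
\item \textbf{Price impact.} A market maker with exponential utility and risk aversion $\alpha$ must hold $\gamma(s)$ units of $m$ assets, which pay the dividend $\Psi$ at time $T$. She quotes prices $S$ that make this position optimal. Thus
\begin{equation}\label{price}
S(t)=\E^Q_t[\Psi],\qquad \frac{dQ}{dP}=\text{const}\cdot\exp\Big(-\alpha\int_0^T\gamma\cdot dS\Big).
\end{equation}
The model originates in \cite{GM,GPP}, and its continuous-time form is due to \cite{German,KP}. The basic question is which demands $\gamma$ determine a price.
\item \textbf{State-dependent preferences.} An agent evaluates the future relative to a reference point $\Theta(t)$, such as her current wealth or its running maximum. Her problem is time-inconsistent, and \eqref{sys} describes its equilibria. Bj\"ork, Khapko and Murgoci \cite{BKM} formulated such problems and left existence and uniqueness open.
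\end{enumerate}

The earlier results that bear on these questions are as follows.
\begin{itemize}
\item[$-$] German \cite{German} solved \eqref{price} by backward induction when $\gamma$ changes at finitely many dates. Kramkov and Pulido \cite{KP} showed that \eqref{price} is equivalent to a fully coupled quadratic BSDE system. They proved existence and uniqueness when $\alpha\|\gamma\|_\infty\|\Psi-\E\Psi\|_{\rm BMO}$ is small. They also gave bounded data for which there is no unique price, so large demands require some other condition.
\item[$-$] Quadratic systems need not be solvable \cite{FdR}. Global results use a Markov structure \cite{XZ}, a fixed projection that solves a scalar equation \cite{CN}, a triangular or related structure \cite{JZ,Jackson,FHT}, or weak interactions \cite{HSZ}. Wang \cite{Wang} proved existence, and disproved uniqueness, for a family of two-dimensional systems. The closest of these to our work are \cite{CN,JZ,Jackson}. For a bounded It\^o demand with bounded coefficients, a change of variables brings \eqref{price} close to their form. That change produces unbounded terminal values for a Brownian demand, and it is unavailable for a demand that is not a semimartingale.
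\item[$-$] For $\Theta(s)=s$, Hamaguchi \cite{Ham} and Hern\'andez and Possama\"i \cite{HP} defined the diagonal by differentiating in the parameter. Lei and Pun \cite{LP} treated the resulting non-Lipschitz system. For $\Theta$ equal to a Markov state, see \cite{LP2} for a PDE approach under ellipticity and \cite{PR} for a characterization of equilibria by BSDEs.
\end{itemize}
To our knowledge, the solvability of \eqref{price} for continuously changing demands of arbitrary size has remained open in the non-Markovian setting. Our solution rests on three observations.
\begin{enumerate}
\item Problem \eqref{price} is a case of \eqref{sys} with $\Theta=\alpha\gamma$, and the price is $-\nabla_\theta Y$.
\item The method of \cite{LP} then becomes available. There, the equation is paired with its derivative in the parameter. The Malliavin derivative of this bilinear system is estimated in bounded and BMO norms, and $Z$ is bounded as the trace of $DY$. We estimate the finite-difference version of the same system and use the trace in the same way.
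\item Short deterministic time intervals are of no use for a random, unbounded diagonal. We replace them by an explicit submartingale, which loses only a factor $e^{C|\theta-\theta'|}$ when its base point moves from $\theta$ to $\theta'$. Its constants do not depend on the size of $\Theta$.
\end{enumerate}
The submartingale combines an exponential transform, as in \cite{Kob}, with a quotient of the kind used by Kendall \cite{Kendall}. Cutting time into a random number of small pieces is familiar from \cite{CLL}; see also the splitting in \cite{Frei}. Our condition on $\Theta$ is close to exponential integrability of the truncated variation \cite{Loch}.

We make three contributions.
\begin{enumerate}[label=(\arabic*)]
\item System \eqref{sys} is well posed on any horizon for a large class of diagonals (Theorem \ref{main}), and Malliavin-regular data give pathwise bounded integrands (Theorem \ref{mall}).
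\item The price \eqref{price} exists and is unique without any smallness condition (Theorem \ref{KPthm}). No single exponential moment can replace our hypothesis on the demand (Proposition \ref{sharp}).
\item Time-inconsistent drift control with state-dependent preferences has a unique equilibrium, for path-dependent data and without ellipticity (Theorem \ref{tic}).
\end{enumerate}
Our results complement the small-demand theorem of \cite{KP} and do not contain it, since that theorem allows merely measurable demands.

Section \ref{sec2} develops the general theory. Sections \ref{sec3} and \ref{sec4} treat the two applications, and Section \ref{sec5} concludes.

\section{Well-posedness of Systems with a Moving Diagonal}\label{sec2}

We first fix the spaces in which the diagonal makes sense. We then estimate the difference of two solutions together with its derivatives in $\theta$. Existence, uniqueness and regularity all follow from this estimate.

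\subsection{Norms, Spaces and Assumptions}

Fix an integer $r>1+m/2$. For $y\in H^r_{\rm loc}(\R^m)$ and $\theta\in\R^m$, set
\[
\|y\|_\theta^2=\sum_{1\le|\beta|\le r}\int_{\R^m}|\partial^\beta y(x)|^2e^{-|x-\theta|}\,dx,\qquad |y|_{\cH}^2=|y(0)|^2+\|y\|_0^2 .
\]
The functions with $|y|_\cH<\infty$ form a separable Hilbert space $\cH\subset C^1(\R^m)$. We use the same notation on $\cH^n$. The seminorm $\|\cdot\|_\theta$ vanishes on constants. The triangle inequality and Sobolev's embedding give
\begin{equation}\label{sob}
\|y\|_\theta^2\le e^{|\theta-\theta'|}\|y\|_{\theta'}^2,\qquad |\nabla y(x)|\le C_0\|y\|_\theta\quad\text{for }|x-\theta|\le1 .
\end{equation}
Consequently
\begin{equation}\label{equiv}
e^{-C(1+|\theta|)}|y|_\cH^2\le|y(\theta)|^2+\|y\|_\theta^2\le e^{C(1+|\theta|)}|y|_\cH^2 .
\end{equation}

Let $\Exp$ be the set of random variables $V\ge0$ with $\E e^{\lambda V}<\infty$ for all $\lambda>0$. A \emph{step process} has the form $g=\sum_jg_j1_{[\tau_j,\tau_{j+1})}$. Here $0=\tau_0\le\tau_1\le\cdots$ are stopping times that almost surely equal $T$ for large $j$, and $g_j$ is $\cF_{\tau_j}$-measurable. We put $g(T)=g(T-)$ and
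\[
V(g)=1+|g(0)|+\operatorname{Var}_{[0,T]}(g),
\]
where $\operatorname{Var}$ denotes total variation.

\begin{definition}
A process $\Theta$ is \emph{slow} if, for every $\eps>0$, there is a step process $g$ with $|\Theta-g|\le\eps$ on $[0,T)$ and $V(g)\in\Exp$.
\end{definition}

No uniformity in $\eps$ is required. A slow process is adapted and right-continuous on $[0,T)$, with left limits on $(0,T]$. For any process with these properties, its \emph{$\eps$-sample} is the step process with $g_j=\Theta(\tau_j)$ and $\tau_{j+1}=\inf\{s>\tau_j:|\Theta(s)-\Theta(\tau_j)|>\eps\}\wedge T$.

\begin{lemma}\label{examples}
The following processes are slow:
\begin{enumerate}[label=(\alph*),nosep]
\item Lipschitz functions of finitely many slow processes;
\item adapted c\`adl\`ag processes whose total variation is in $\Exp$;
\item It\^o processes with bounded coefficients, the running maxima of their coordinates, and uniformly continuous functions of these;
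\item solutions of stochastic differential equations with bounded diffusion and drift of linear growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Part (b) holds because sampling does not increase variation.

For (c), fix $\eps$. By Doob's inequality there is $p(\delta)\le1$, tending to zero with $\delta$, such that after any stopping time the conditional probability of moving by $\eps$ within time $\delta$ is at most $p(\delta)$. Let $N$ be the number of jumps of the $\eps$-sample. Each jump has size $\eps$. At most $T/\delta$ steps last longer than $\delta$, so $P(N\ge j)\le2^jp(\delta)^{j-T/\delta}$ for $j>T/\delta$. Since $\delta$ is arbitrary, $N\in\Exp$.

In (d), the martingale part is slow by (c), and its supremum has Gaussian tails. By Gronwall's lemma the drift part satisfies (b).
\end{proof}

We use the following assumptions, in which $L$ is a constant and $1\le|\beta|\le r$.
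\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\xi$ is $\cF_T$-measurable and $C^r$ in $\theta$, with $|\xi(0)|\le L$ and $|\partial^\beta\xi|\le L$.
\item $A$ is a closed subset of a Euclidean space. The maps $b,f$ are progressively measurable and continuous in $a$, and $f$ is $C^r$ in $\theta$. The maps $b$ and $\partial^\beta_\theta f$ are $L$-Lipschitz in $a$ and bounded by $L(1+|a|)$. Moreover,
\[
|f(s,0,a)|\le L(1+|a|^2),\qquad |a|\le L(1+|b(s,a)|).
\]
The function $h(s,\theta,z,\cdot)$ has a unique maximizer $\hat a(s,\theta,z)$. It is progressively measurable and $L$-Lipschitz in $(\theta,z)$, and $|\hat a(s,0,0)|\le L$.
\item $\Theta$ is slow.
\item Either $A$ is compact, or $A=\R^n$, $b(s,a)=a$ and $f(s,\theta,a)=f_0(s,\theta)-\frac12|a|^2$.
\end{enumerate}

A progressively measurable $A$-valued process $a$ is \emph{admissible} if the stochastic exponential $\rho$ of $\int b(s,a)\cdot dB$ is a positive martingale and $\E^a\int_0^T|a|^2ds<\infty$. Here $\E^a$ is the expectation under $P^a=\rho(T)P$. We set
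\[
B^a=B-\int b(s,a)\,ds,\qquad Y^a(\cdot,t)=\E^a_t\Big[\xi+\int_t^Tf(s,\cdot,a(s))\,ds\Big]\in\cH .
\]
The process $B^a$ has the predictable representation property under $P^a$. Hence $dY^a=-f\,ds+Z^a\cdot dB^a$ for a unique $\cH^n$-valued $Z^a$, and $(Y^a,Z^a)$ satisfies the first line of \eqref{sys}. The diagonal value $Z^a(\Theta(s),s)$ is well defined because $\cH\subset C^1$.

A \emph{solution} is a triple $(Y,Z,a)=(Y^a,Z^a,a)$, with $a$ admissible, that also satisfies the second line of \eqref{sys} almost everywhere.

We say that a process is in $\mathrm{bmo}$ if its Brownian integral is a BMO martingale. We use two classical results.
\begin{itemize}
\item A scalar BSDE with bounded terminal value, and a generator that is continuous in $z$ and bounded by $C(1+|z|^2)$, has a bounded solution \cite{Kob}. Its integrand is in $\mathrm{bmo}$, by It\^o's formula for an exponential of the solution.
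\item If $N$ is a BMO martingale, its stochastic exponential is a martingale. There are $\kappa,K>0$, depending only on the BMO norm, that bound both $\E[\mathcal E(N)_T^{1+\kappa}]$ and $\E e^{\kappa\langle N\rangle_T}$ by $K$. The associated change of measure preserves $\mathrm{bmo}$ \cite[Chapters 2 and 3]{Kaz}.
\end{itemize}

\begin{definition}
A family of solutions, possibly with different diagonals, is \emph{tame} if there are $M\ge1$, $K<\infty$, $\kappa\in(0,\frac12]$ and $\Xi\in\Exp$ such that every member satisfies
\begin{equation}\label{tame}
\sup_{s,\theta}\|Y(s)\|_\theta\le M,\qquad \sup_s|Y(0,s)|\le\Xi,\qquad \E\big[\rho(T)^{1+\kappa}+\rho(T)^{-\kappa}\big]\le K .
\end{equation}
\end{definition}

\begin{lemma}\label{moments}
Assume (A1) and (A2). Along a tame family, boundedness in every $L^p$, $p<\infty$, holds under $P$ if and only if it holds under the measures $P^a$. The same is true of convergence to zero in probability. For each $\lambda$, the variables $\exp(\lambda\int_0^T|a|ds)$, $\int_0^T|a|^2ds$ and $\int_0^T|Z|_\cH^2ds$ are bounded in every $L^p$.
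\end{lemma}

\begin{proof}
The first two claims follow from H\"older's inequality. For the last, note that
\[
\rho(T)^\kappa\,\mathcal E\Big(-\kappa\int b\cdot dB^a\Big)_T=\exp\Big(\frac{\kappa-\kappa^2}2\int_0^T|b|^2ds\Big).
\]
The Cauchy--Schwarz inequality gives $\E^a\exp(\frac\kappa8\int_0^T|b|^2ds)\le K^{1/2}$, which proves the claims on $a$. The supremum of the $\cH$-valued $P^a$-martingale $Y+\int f\,ds$ is then bounded in every $L^p$. The Burkholder--Davis--Gundy inequality gives the claim on $Z$.
\end{proof}

\subsection{Differentiation along the Diagonal}

The difference of two solutions has a drift that is bilinear in the integrands. On the diagonal, however, the maximum condition makes this drift of second order. Near the diagonal it is therefore controlled by a small multiple of its derivatives in $\theta$. The next lemma makes this quantitative. We write $\delta Y=Y-Y'$, and similarly for other quantities.

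\begin{lemma}\label{key}
Assume (A1) and (A2), and let $M\ge1$. There are $\eps\in(0,\frac12)$ and $C$, depending only on $M,L,T$ and the dimensions, with the following property.

Let $(Y,Z,a)$ be a tame solution with constant $M$ and diagonal $\Theta$. Let $t\le\tau\le T$, where $\tau$ is a stopping time. Let $(Y',Z',a')$ satisfy the differential equation and the maximum condition in \eqref{sys} on $[t,\tau]$, with diagonal $\Theta'$, and suppose that $\sup_{s,\theta}\|Y'(s)\|_\theta\le M$ and $\sup_s|Y'(0,s)|\in\Exp$. Let $g$ be a step process with $V=V(g)\in\Exp$, and let $d$ be a constant, such that
\[
|\Theta-g|\le\eps,\qquad|\Theta'-g|\le\eps,\qquad|\Theta-\Theta'|\le d\qquad\text{a.e. on }[t,\tau).
\]
Then, with $\Gamma=\exp\big(CV+C\int_0^T|a|ds\big)\big(1+\int_0^T|Z|_\cH^2ds\big)$,
\begin{equation}\label{stab}
|\delta Y(t)|_\cH^2+\E^a_t\Big[e^{-CV}\int_t^\tau|\delta Z|_\cH^2ds\Big]\le\E^a_t\Big[\Gamma\Big(d^2+e^{C|\delta Y(0,\tau)|}|\delta Y(\tau)|_\cH^2\Big)\Big].
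\end{equation}
\end{lemma}

\begin{proof}
We work under $P^a$. In Steps 1 and 2 we stay on an interval where $g$ is constant and write $\|\cdot\|=\|\cdot\|_g$. In these two steps, $C$ does not depend on $\eps$.

\medskip\noindent\textbf{Step 1. The drift of the difference.} We have
\[
dY=-f(a)\,ds+Z\cdot dB^a,\qquad dY'=\big(-f(a')+Z'\cdot\delta b\big)ds+Z'\cdot dB^a .
\]
Thus $d(\delta Y)=-v\,ds+\delta Z\cdot dB^a$, where
\[
v(\theta)=\varphi(\theta,Z'(\theta)),\qquad\varphi(\theta,z)=h(s,\theta,z,a)-h(s,\theta,z,a').
\]
Put
\[
\pi=|\delta\Theta|+|Z(\Theta)-Z'(\Theta')|,\qquad w^2=1+\|Z\|^2+\|Z'\|^2,\qquad z=\delta Z(g).
\]
By (A2), $|\delta a|\le L\pi$. Hence $\|v\|\le Cw\pi$, and $\varphi$ is Lipschitz with constant $C\pi$. The two maximum conditions give
\[
\varphi(\Theta,Z(\Theta))\ge0\ge\varphi(\Theta',Z'(\Theta')),
\]
so $|v(\Theta')|\le C\pi^2$. By \eqref{sob},
\begin{equation}\label{vg}
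|v(g)|\le C\pi^2+C\eps w\pi .
\end{equation}
Writing $Z(\Theta)-Z'(\Theta')=Z(\Theta)-Z(\Theta')+\delta Z(\Theta')$, we also obtain
\begin{equation}\label{pi}
\pi\le|z|+C\eps\|\delta Z\|+C(1+\|Z\|)|\delta\Theta| .
\end{equation}

\medskip\noindent\textbf{Step 2. A submartingale.} Set
\[
u=\eps\sinh\frac{\delta Y(g)}\eps,\qquad\chi=\cosh\frac{\delta Y(g)}\eps,\qquad G=34M^2-\|Y\|^2-\|Y'\|^2 .
\]
Let $X=(u,\sqrt\eps\,\delta Y)$, with $|X|^2=u^2+\eps\|\delta Y\|^2$, and define
\[
\Phi=|X|^2/G .
\]
Denote the drifts of $X,G,\Phi$ by $\mu_X,\mu_G,\mu_\Phi$, and the integrands of $X,G$ by $\zeta_X,\zeta_G$. It\^o's formula gives
\begin{equation}\label{ito}
G\mu_\Phi=2\langle X,\mu_X\rangle+\Big|\zeta_X-\frac{X\otimes\zeta_G}G\Big|^2-\frac{|X|^2}G\mu_G .
\end{equation}
We bound the three terms in turn.

The drift of $u$ is $-\chi v(g)+u|z|^2/(2\eps^2)$. Using $|u|\le\eps\chi$ and \eqref{vg}, and then Young's inequality, we get
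\[
2\langle X,\mu_X\rangle\ge-C\eps\chi^2\pi^2-C\sqrt\eps\,|X|w\chi\pi\ge-C\eps\chi^2\pi^2-\frac{|X|^2w^2}{8G}.
\]

Since $G\ge32M^2$, we have $|\zeta_G|^2\le8M^2w^2\le Gw^2/4$. The inequality $|p-q|^2\ge\frac12|p|^2-|q|^2$ shows that the second term is at least
\[
\tfrac12\chi^2|z|^2+\tfrac12\eps\|\delta Z\|^2-\frac{|X|^2w^2}{4G}.
\]

For the third term,
\[
-\mu_G\ge w^2-C(1+|a|+|a'|)-Cw\pi\ge\tfrac12w^2-C(1+|a|+\pi^2).
\]
We add the three bounds and use $|X|^2\le C\eps\chi^2$. This gives
\begin{equation}\label{sum}
G\mu_\Phi\ge\tfrac12\chi^2|z|^2+\tfrac12\eps\|\delta Z\|^2+\frac{|X|^2w^2}{8G}-C(1+|a|)|X|^2-C\eps\chi^2\pi^2 .
\end{equation}

Now $\chi^2=1+u^2/\eps^2$, $\|\delta Z\|^2\le2w^2$ and $|\delta\Theta|\le2\eps$. Therefore \eqref{pi} implies
\[
\chi^2\pi^2\le C\Big(\chi^2|z|^2+\eps^2\|\delta Z\|^2+|X|^2w^2+(1+\|Z\|^2)d^2\Big).
\]
We fix $\eps$ so small that the first three of these terms, multiplied by $C\eps$, are at most half of the corresponding positive terms in \eqref{sum}. From now on constants may depend on $\eps$. For some $c>0$,
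\begin{equation}\label{drift}
\mu_\Phi\ge c\big(|z|^2+\|\delta Z\|^2\big)-C(1+|a|)\Phi-C(1+\|Z\|^2)d^2 .
\end{equation}

\medskip\noindent\textbf{Step 3. Moving the base point.} At a fixed time, regard $\Phi$ as a locally Lipschitz function of $g$. By \eqref{sob} and $\|\delta Y\|_g\le2M$,
\[
|\nabla_g(u^2)|\le C|u|(1+|u|/\eps)\|\delta Y\|_g\le C|X|^2 .
\]
Also $|\nabla_g\|y\|_g^2|\le\|y\|_g^2$ for every $y\in\cH$. Thus $|\nabla_g\Phi|\le C\Phi$, and a jump $\Delta g$ reduces $\Phi$ by a factor of at most $e^{C|\Delta g|}$.

Let $\Lambda(s)=C\int_t^s(1+|a|)\,ds'+C\operatorname{Var}_{[t,s]}(g)$, with $C$ large. The jumps of $e^\Lambda\Phi$ are nonnegative. By \eqref{drift}, the process
\[
e^\Lambda\Phi-\int_t^\cdot e^\Lambda\Big[c\big(|z|^2+\|\delta Z\|_g^2\big)-C(1+\|Z\|_g^2)d^2\Big]ds
\]
is a local submartingale on $[t,\tau]$.

We have $|g|\le V$ and $|\delta Y(g)|\le|\delta Y(0)|+CV$. Together with \eqref{equiv} and $|x|\le|\sinh x|\le|x|e^{|x|}$, these give
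\[
e^{-C(1+|g|)}|\delta Y|_\cH^2\le\Phi\le e^{CV+C|\delta Y(0)|}|\delta Y|_\cH^2 .
\]
By Lemma \ref{moments}, $\sup_se^\Lambda\Phi$ is $P^a$-integrable. We may therefore take conditional expectations and remove the localization. Multiplying by $e^{C(1+|g(t)|)}$ and using \eqref{equiv} once more gives \eqref{stab}.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{main}
Under (A1)--(A4), system \eqref{sys} has exactly one solution, and this solution is tame.
\end{theorem}

We approximate $\Theta$ as follows. Let $\tau^k$ be the first time at which the $1/k$-sample of $\Theta$ makes its $J_k$-th jump or exceeds $J_k$ in norm, with $\tau^k=T$ if neither happens. Choose $J_k$ so that $P(\tau^k<T)\le1/k$. Let $\Theta^k$ equal the sample on $[0,\tau^k)$ and zero afterwards. The part of the proof that does not use (A4) is needed again in Section \ref{sec3}, so we state it separately.

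\begin{proposition}\label{abstract}
Assume (A1)--(A3).
\begin{enumerate}[label=(\roman*),nosep]
\item For each $k$, there is a solution $(Y^k,Z^k,a^k)$ with diagonal $\Theta^k$ and $a^k\in\mathrm{bmo}$.
\item If these solutions form a tame family for large $k$, then $Y^k$ converges uniformly in probability to the first component of a solution with diagonal $\Theta$. This solution satisfies \eqref{tame} with the same bounds.
\item There is at most one tame solution with diagonal $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Finitely many values.} The process $\Theta^k=\sum_j\theta_j1_{[\tau_j,\tau_{j+1})}$ is bounded and has a bounded number of steps. We argue by backward induction. Suppose that $a\in\mathrm{bmo}$ has been constructed on $[\tau_{j+1},T]$. Then $Y^a(\cdot,\tau_{j+1})$ is determined and is bounded in $\cH$.

On $[\tau_j,\tau_{j+1}]$, solve the scalar BSDE with generator $\max_ah(s,\theta_j,z,a)$ and terminal value $Y^a(\theta_j,\tau_{j+1})$. It has a bounded solution $(y,z)$ with $z\in\mathrm{bmo}$. Put $a=\hat a(s,\theta_j,z)$ on this interval. Then $a\in\mathrm{bmo}$, and $y+\int f(s,\theta_j,a)\,ds$ is a $P^a$-martingale. Hence $y=Y^a(\theta_j,\cdot)$ and $z=Z^a(\theta_j,\cdot)$, so the maximum condition holds. This proves (i).

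\medskip\noindent\textbf{Step 2. Convergence.} Take $\eps$ from Lemma \ref{key}, and a step process $g$ within $\eps/2$ of $\Theta$ with $V(g)\in\Exp$. For large $k,l$, apply \eqref{stab} to the $k$-th and $l$-th solutions, with $t=0$, $\tau=\tau^k\wedge\tau^l$ and $d=1/k+1/l$. We have
\[
|\delta Y(\tau)|_\cH\le2(M+\Xi)1_{\{\tau<T\}} .
\]
By Lemma \ref{moments}, the right side of \eqref{stab} tends to zero as $k,l\to\infty$. Thus the initial values $Y^k(\cdot,0)$ converge in $\cH$. Moreover, $Z^k$ converges in $P$-probability in $L^2(0,T;\cH^n)$ to some $Z$.

Let $a=\hat a(s,\Theta,Z(\Theta))$. By (A2) and \eqref{sob}, $a^k\to a$ in $L^2(0,T)$ in probability. Continuity and quadratic growth then give $h(\cdot,Z^k,a^k)\to h(\cdot,Z,a)$ in $L^1(0,T;\cH)$ in probability. Hence $Y^k$ converges uniformly in probability to a process $Y$, and $(Y,Z,a)$ satisfies \eqref{sys}.

The densities $\rho^k(T)$ converge in probability to $\rho(T)$ and are bounded in $L^{1+\kappa}$, so $\rho$ is a martingale. The bounds \eqref{tame} pass to the limit. Fatou's lemma and Lemma \ref{moments} give $\E^a\int_0^T|a|^2ds<\infty$. Finally, the $P^a$-local martingale $Y+\int f\,ds$ has an integrable supremum, so $Y=Y^a$. This proves (ii).

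\medskip\noindent\textbf{Step 3. Uniqueness.} Apply \eqref{stab} to two tame solutions, with $t=0$, $\tau=T$ and $d=0$. The right side vanishes, so $Z=Z'$ and $a=a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that all solutions with diagonal $\Theta$, or $\Theta^k$ for large $k$, form a tame family. In both cases of (A4), the $\theta$-derivatives of $\xi$ and $f$ are bounded. Hence $\|Y^a\|_\theta\le M$ for every admissible $a$, where $M\ge1$ depends only on the data. If $A$ is compact, then $Y^a(0,\cdot)$ and $b$ are bounded as well, and the proof is complete.

Consider the quadratic case. Here $a=Z(\Theta)$ and $Y(0,t)\le C$. Put $c=1/(8M^2)$, and choose $\eps_1\le1$ with $8C_0^2\eps_1^2\le c$. Let $g$ be a step process within $\eps_1$ of the diagonal, with $V(g)\le V\in\Exp$. For fixed $t$, define on $[t,T]$
\[
U=\int_t^\cdot(a-Z(g))\cdot dB^a,\qquad N=2\int_t^\cdot\langle Y,Z\rangle_g\cdot dB^a,\qquad I=\int_t^\cdot\|Z\|_g^2\,ds .
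\]
Then $\langle U\rangle\le C_0^2\eps_1^2I$ and $\langle N\rangle\le4M^2I$. Between the jumps of $g$,
\[
dY(g)=\big(\tfrac12|a|^2-f_0(g)\big)ds+Z(g)\cdot dB^a,\qquad d\|Y\|_g^2=dI+dN-2\langle Y,f_0\rangle_g\,ds .
\]
The jumps of both processes are at most $C|\Delta g|$. Since $d\log\rho=\frac12|a|^2ds+a\cdot dB^a$, we obtain
\begin{equation}\label{logrho}
\Big|\log\frac{\rho(T)}{\rho(t)}+Y(0,t)-U(T)\Big|\le CV,\qquad|I(T)+N(T)|\le CV .
\end{equation}

For $|p|\le2$,
\[
\tfrac12\langle pU-cN\rangle\le(4C_0^2\eps_1^2+4M^2c^2)I\le cI .
\]
So the stochastic exponential of $pU-cN$ is at least $\exp(pU(T)-CV)$ at time $T$. It is a $P^a$-supermartingale. By \eqref{logrho} and Bayes' formula,
\[
\E_t\Big[\big(\rho(T)/\rho(t)\big)^{p+1}e^{-CV}\Big]\le e^{-pY(0,t)}.
\]
The choice $p=-1$ and Jensen's inequality give $Y(0,t)\ge-C\E_tV$. By Doob's inequality, $\sup_t\E_tV\in\Exp$. The choices $t=0$ and $p=\pm2$, with the Cauchy--Schwarz inequality, then bound $\E[\rho(T)^{3/2}+\rho(T)^{-1/2}]$. Thus \eqref{tame} holds with bounds that depend only on $V$ and the data.

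Finally, fix $g$ within $\eps_1/2$ of $\Theta$ with $V(g)\in\Exp$. For large $k$, the step process $g1_{[0,\tau^k)}$ is within $\eps_1$ of $\Theta^k$. The single choice $V=2V(g)$ therefore covers all the solutions in question.
\end{proof}

\subsection{Malliavin Derivatives and Pathwise Bounds}

We now apply Lemma \ref{key} to shifts of the Brownian path and recover $Z$ as a trace, as in \cite{LP}. We work on the canonical Wiener space. See \cite{Nualart} for the Malliavin derivative $D$ and the space $\mathbb D^{1,2}$.
\begin{enumerate}[label=\textbf{(A\arabic*)},start=5]
\item The maps $b,f$ are deterministic. The variables $\xi(0)$, $\partial^\beta\xi(\theta)$ and $\Theta(s)$ belong to $\mathbb D^{1,2}$, and their Malliavin derivatives are bounded by $L$.
\end{enumerate}

\begin{theorem}\label{mall}
Under (A1)--(A5), there is a random variable $K_*$ with moments of all orders such that $|Z(s)|_\cH+|a(s)|\le K_*$ almost everywhere.
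\end{theorem}

\begin{proof}
Take $\eps$ from Lemma \ref{key}, and $g$ within $\eps/2$ of $\Theta$ with $V(g)\in\Exp$. Fix $t$ and a deterministic $\eta\in L^2(0,T;\R^n)$ that vanishes after $t$ and satisfies $L\|\eta\|_{L^1}\le\eps/2$. Let primes denote composition with the shift $\omega\mapsto\omega+\int_0^\cdot\eta\,ds$.

The shift preserves null sets, the class $\Exp$, and the increments of $B$ after $t$. So $(Y',Z',a')$ satisfies the equations on $[t,T]$ with data $(\xi',\Theta')$. By (A5), $|\delta\xi|_\cH\le C\|\eta\|_{L^1}$ and $|\delta\Theta|\le L\|\eta\|_{L^1}$. Lemma \ref{key} gives
\[
|\delta Y(t)|_\cH\le K_1\|\eta\|_{L^1},\qquad K_1^2=C\sup_s\E^a_s\Gamma .
\]
The variable $K_1$ does not depend on $t$ or $\eta$. It has all moments, by Doob's inequality and Lemma \ref{moments}.

Let $e\in\cH$ be a unit vector, and let $F=\langle e,Y\rangle_\cH$. The difference quotients of $F(t)$ are bounded in $L^2$. So $F(t)$ has a weak derivative in each direction $\eta$, bounded by $K_1\|\eta\|_{L^1}$. Over the orthonormal family of normalized indicators of any dyadic partition, the squares of these derivatives sum to at most $nTK_1^2$. The chaos expansion then shows that $F(t)\in\mathbb D^{1,2}$, and $|D_vF(t)|\le K_1$.

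Write $dF=dJ+z\cdot dB$, where $z=\langle e,Z\rangle_\cH$. By Lemma \ref{moments}, $\operatorname{Var}(J)$ and $\int_0^T|z|^2ds$ have all moments. For a cell $[t_i,t_{i+1}]$ of a partition, Gaussian integration by parts gives
\[
\E_{t_i}\int_{t_i}^{t_{i+1}}z\,ds=\E_{t_i}\int_{t_i}^{t_{i+1}}D_vF(t_{i+1})\,dv-\E_{t_i}[\Delta_iJ\,\Delta_iB].
\]
Divide by $t_{i+1}-t_i$ and regard each term as a step process. As the mesh tends to zero, the left side tends to $z$ in $L^2(ds\otimes dP)$. The last term tends to zero in $L^1(ds\otimes dP)$, since its norm is at most $\E[\operatorname{Var}(J)\max_i|\Delta_iB|]$. Hence $|z|\le\sup_s\E_sK_1$ almost everywhere.

Letting $e$ range over a countable dense set of unit vectors bounds $|Z|_\cH$. The bound on $a$ follows from (A2) and \eqref{equiv}.
\end{proof}

\section{Price Impact with Large Demands}\label{sec3}

Fix a risk aversion $\alpha>0$, an $\cF_T$-measurable dividend $\Psi\in\R^m$ and a demand $\gamma$. We use the definition of \cite{KP}. Prices are continuous, so $\gamma$ may be replaced by its predictable version $\gamma(\cdot-)$.

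\begin{definition}
A \emph{price} is a semimartingale $S$ with $S(T)=\Psi$ such that the second formula in \eqref{price} defines a probability $Q$, and both $S$ and $\int\gamma\cdot dS$ are uniformly integrable $Q$-martingales.
\end{definition}

The \emph{volatility} $\sigma$ is the Brownian integrand of $S$. The \emph{market price of risk} is $-a$, where $dQ/dP=\mathcal E(\int a\cdot dB)_T$.

\begin{theorem}\label{KPthm}
Let $\alpha$ and $T$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item If $\Psi$ is bounded and $\gamma$ is slow, there is exactly one price.
\item If, in addition, $\Psi$ and the variables $\gamma(s)$ have uniformly bounded Malliavin derivatives, then the volatility and the market price of risk are bounded by a random variable with moments of all orders.
\item Let $\Psi=\Psi^0+\Psi^1$, where $\Psi^0$ is bounded and $\Psi^1\in\mathbb D^{1,2}$ has bounded Malliavin derivative. Let $\gamma$ be adapted and c\`adl\`ag, with total variation bounded by a constant. Then there is exactly one price whose market price of risk is in $\mathrm{bmo}$.
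\end{enumerate}
\end{theorem}

Part (i) covers any bounded claim under Brownian or Ornstein--Uhlenbeck order flow. Part (iii) covers, for example, a Bachelier stock together with calls and digital options on it, under any trading schedule of bounded turnover.

\begin{proof}
\textbf{Step 1. Prices as solutions of \eqref{sys}.} In cases (i) and (ii), put $\Psi^0=\Psi$ and $\Psi^1=0$. By the Clark--Ocone formula, $\E_s\Psi^1$ has the bounded integrand $\zeta(s)=\E_sD_s\Psi^1$. Take
\[
\Theta=\alpha\gamma,\quad A=\R^n,\quad b=a,\quad\xi(\theta)=-\theta\cdot\Psi^0,\quad f=-\theta\cdot\zeta a-\tfrac12|a|^2 .
\]
Then (A1)--(A3) hold, with $\hat a=z-\zeta^\top\theta$. For admissible $a$, set
\[
S(t)=\E^a_t\Psi,\qquad R(t)=\tfrac12\E^a_t\int_t^T|a|^2ds,
\]
and
\[
U(t)=S(t)-\E_t\Psi^1=\E^a_t\Big[\Psi^0+\int_t^T\zeta a\,ds\Big].
\]
Write $dS=\sigma\,dB^a$ and $dR=-\frac12|a|^2ds+\eta\cdot dB^a$. Then $Y^a(\theta)=-R-\theta\cdot U$ and $Z^a(\theta)=-\eta-(\sigma-\zeta)^\top\theta$. The maximum condition becomes
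\begin{equation}\label{foc}
a+\eta=-\sigma^\top\Theta .
\end{equation}
For every admissible $a$ we also have
\begin{equation}\label{ent}
\E^a_t\log\rho(T)=\log\rho(t)+R(t)=R(0)+\int_0^t(a+\eta)\cdot dB^a .
\end{equation}

If \eqref{foc} holds, the uniformly integrable martingale \eqref{ent} equals $R(0)-\int\Theta\cdot dS$. Since $R(T)=0$, the process $S$ is a price with $Q=P^a$.

Conversely, let $S$ be a price, and write $Q=P^a$. Then $\log\rho(T)=\text{const}-\int_0^T\Theta\cdot dS$ is $Q$-integrable. So $Q$ has finite relative entropy $\frac12\E^a\int_0^T|a|^2ds$, and $a$ is admissible. Conditioning this identity and comparing with \eqref{ent} gives \eqref{foc}.

Thus prices and solutions are in one-to-one correspondence. When $\Psi^1=0$, assumption (A4) holds. Theorems \ref{main} and \ref{mall} then prove (i) and (ii).

\medskip\noindent\textbf{Step 2. Unbounded dividends.} In case (iii), one constant $K_0$ bounds the supremum and the total variation of $\Theta$ and of every $\Theta^k$. Consider a solution with $a\in\mathrm{bmo}$ for any one of these diagonals, which we denote by $\Theta$. Then $R_*=\|R\|_\infty$ is finite, and
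\[
|U|\le\|\Psi^0\|_\infty+\|\zeta\|_\infty\sqrt{2TR_*}.
\]
By \eqref{foc} and \eqref{ent}, $e^{-R(t)}=\E_t\exp(-\int_t^T\Theta\cdot dS)$. The integral $\int\Theta\cdot\zeta\,dB$ is a $P$-martingale. Jensen's inequality and integration by parts therefore give
\[
R(t)\le\E_t\int_t^T\Theta\cdot dU\le3K_0\big(\|\Psi^0\|_\infty+\|\zeta\|_\infty\sqrt{2TR_*}\big).
\]
Hence $R_*$ and $U$ are bounded by a constant that depends only on the data. This gives the first two bounds in \eqref{tame}.

The martingale $N=\int a\cdot dB^a$ has squared BMO norm $2R_*$ under $P^a$. Moreover,
\[
\E\rho(T)^{-\kappa}=\E^a\big[\mathcal E(-N)_T^{1+\kappa}\big],\qquad\E\rho(T)^{1+\kappa}\le\Big(\E^ae^{(2\kappa^2+\kappa)\langle N\rangle_T}\Big)^{1/2}.
\]
Both quantities are uniformly bounded for small $\kappa$. So these solutions form a tame family, and Proposition \ref{abstract} gives existence and uniqueness. The solution it constructs has bounded $R$, so $a\in\mathrm{bmo}$.
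\end{proof}

We next show that ``all exponential moments'' cannot be weakened to a moment of one fixed order. The example breaks a symmetry, as does the counterexample in \cite{KP}. A related construction with repeated continuation appears in \cite{Wang}, for a different system.

\begin{proposition}\label{sharp}
For all $\alpha,\lambda>0$, there are a bounded scalar step process $\gamma$ with $\E e^{\lambda V(\gamma)}<\infty$ and a two-valued dividend $\Psi$ that admit two different prices.
\end{proposition}

\begin{proof}
First take $\alpha=1$. Let
\[
\mu=\tfrac54\log\tfrac72,\qquad w=\tfrac{14}{15}\mu,\qquad q=\tfrac14e^{-w},\qquad t_j=T(1-2^{-j}).
\]
For $j\ge0$, choose an event of probability $q$ determined by $B(t_{j+1})-B(t_j)$. Let $\nu$ be the first index for which this event fails. Put
\[
\Psi=(-1)^\nu\mu,\qquad\gamma=(-1)^{j\wedge\nu}\quad\text{on }[t_j,t_{j+1}).
\]
Then $\gamma$ is a step process with total variation $2\nu$.

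Let $(\pi_j,x_j)=(\frac12,\frac1{15}\mu)$ for even $j$, and $(\pi_j,x_j)=(\frac18,\frac{13}{15}\mu)$ for odd $j$. Direct calculation gives, for all $j$,
\begin{equation}\label{ids}
x_j=(1-\pi_j)\mu-\pi_jx_{j+1},\qquad x_j+x_{j+1}=w,\qquad\frac{4\pi_j(1-\pi_{j+1})}{1-\pi_j}=e^{x_{j+1}-x_j}.
\end{equation}
Define a probability $Q$ and a process $S$ by
\[
\frac{dQ}{dP}=\frac{1-\pi_\nu}{1-q}\prod_{j<\nu}\frac{\pi_j}q,\qquad S(t)=\E^Q_t\Psi .
\]
Under $Q$, the conditional probability of continuing at stage $j$ is $\pi_j$. The first identity in \eqref{ids} therefore gives $S(t_j)=(-1)^jx_j$ on $\{\nu\ge j\}$. The second then gives
\[
\int_0^T\gamma\,dS=-\nu w+\mu-x_\nu .
\]
When $\nu$ increases from $j$ to $j+1$, the variable $\exp(-\int_0^T\gamma\,dS)$ is multiplied by $e^{w+x_{j+1}-x_j}$. By the third identity, so is $dQ/dP$. The two are thus proportional. The running gains are bounded by $2\mu(\nu+1)\in L^1(Q)$. Hence $S$ is a price, with $S(0)=\mu/15$.

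The identities \eqref{ids} remain true when even and odd indices are exchanged. This gives a second price for the same $\gamma$ and $\Psi$, with $S(0)=13\mu/15$.

For general $\alpha,\lambda$, replace $(\gamma,\Psi)$ by $(\gamma/(2\lambda),\,2\lambda\Psi/\alpha)$. The required moment is finite because $\E e^\nu<\infty$.
\end{proof}

\section{Time-Inconsistent Control with State-Dependent Preferences}\label{sec4}

Let $A$ be compact, so that every progressively measurable control is admissible. Let the state be $X=x_0+\int\Sigma\,dB$, where $\Sigma$ is bounded, progressively measurable and possibly degenerate. Under $P^a$,
\[
dX=\Sigma\,b(s,a)\,ds+\Sigma\,dB^a .
\]
At time $t$, the agent has the reference point $\Theta(t)$ and the objective
\[
J(t;a)=\E^a_t\Big[\xi(\theta)+\int_t^Tf(s,\theta,a(s))\,ds\Big]\Big|_{\theta=\Theta(t)} .
\]
The data may depend measurably on the whole path. By Lemma \ref{examples}, $\Theta(t)$ may consist of $t$, $X(t)$ and the running maxima of the coordinates of $X$. The choice $\Theta=X$ gives the criterion of \cite{PR}.

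Given the other conditions in (A2), the requirement on $\hat a$ holds if $A$ is convex, $b$ is affine in $a$, and $f$ is uniformly strongly concave in $a$.

\begin{definition}
For controls $a,a'$, let $a^{t,\delta}$ equal $a'$ on $[t,t+\delta)$ and $a$ elsewhere. We call $a$ an \emph{equilibrium} if, for every $a'$ and almost every $t$,
\[
\delta^{-1}\big(J(t;a^{t,\delta})-J(t;a)\big)^+\longrightarrow0\quad\text{in probability as }\delta\downarrow0 .
\]
\end{definition}

This is the spike-variation condition of \cite{BKM}. We require it at almost every time because the data are only measurable.

\begin{theorem}\label{tic}
If $A$ is compact and (A1)--(A3) hold, there is exactly one equilibrium, up to $ds\otimes dP$-null sets.
\end{theorem}

\begin{proof}
Fix $a$ and $a'$, and consider the $\cH$-valued process
\[
W(\theta,s)=h(s,\theta,Z^a(\theta,s),a'(s))-h(s,\theta,Z^a(\theta,s),a(s)).
\]
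The process $Y^a$ is bounded in $\cH$, and $b$ is bounded. So $\int_0^T|Z^a|_\cH^2ds$ has all moments under $P^a$, and therefore under $P$ and $P^{a'}$. In particular, $W\in L^2(0,T;L^2(\Omega;\cH))$.

The controls $a^{t,\delta}$ and $a$ have the same continuation value at $t+\delta$. Writing the equation for $Y^a$ under $P^{a'}$ gives
\[
\frac{J(t;a^{t,\delta})-J(t;a)}\delta=\E_t\Big[\frac{\rho'(t+\delta)}{\rho'(t)}\cdot\frac1\delta\int_t^{t+\delta}W(\theta,s)\,ds\Big]\Big|_{\theta=\Theta(t)},
\]
where $\rho'$ is the density process of $P^{a'}$. The density ratio tends to $1$ in $L^2$. By Lebesgue's differentiation theorem for Bochner integrals, the time average tends to $W(\cdot,t)$ in $L^2(\Omega;\cH)$ for almost every $t$. By \eqref{equiv}, the quotient tends in probability to $W(\Theta(t),t)$.

Thus $a$ is an equilibrium if and only if $W(\Theta(t),t)\le0$ almost everywhere for each $a'$. This holds when $a$ satisfies the maximum condition in \eqref{sys}. The converse follows by taking $a'=\hat a(s,\Theta,Z^a(\Theta))$. Theorem \ref{main} completes the proof.
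\end{proof}

\section{Conclusion}\label{sec5}

For bounded dividends, well-posedness of the price impact model does not require a small demand. It is enough that the demand rarely oscillates many times, and Proposition \ref{sharp} shows that a geometric tail for the number of oscillations is not rare enough. One estimate along the diagonal yields this result, the pathwise volatility bounds, and the equilibrium for state-dependent preferences. We have not treated controlled volatility, or diagonals that depend on the solution itself, as they do for price-elastic demands and mean--variance criteria.

\end{document}
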